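# Superposition and binning by tossing coins: a short proof of the Rini–Goldsmith theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rini and Goldsmith gave a rate region for single-hop memoryless networks that combines superposition, binning, joint binning and coded time-sharing according to a graph. We give a short, self-contained proof. The code is defined by independent coin tosses, and its error probability is bounded using linearity of expectation and $x\le e^{x-1}$. The graph inequalities then follow from the chain rule for entropy.

The statement itself needs care. We prove it as printed for every graph. Its intended form is stronger and is false for some graphs. We identify these graphs exactly, prove the intended form for all the others, and prove a corrected form for every graph.

## 1. Introduction

The main theorem of Rini and Goldsmith [1, §VIII-C] is their "achievable region with superposition coding, binning and joint binning". Their proof uses Markov equivalence of chain graphs, a second-moment covering argument and a packing argument.

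### Previous proofs

Three other lines of work treat this problem or closely related ones.

- **Typicality.** Lee and Chung [2] prove a coding theorem for general networks. They extend the multivariate covering lemma and separately handle the dependence between transmitted and unselected codewords. Romero and Varanasi [3] treat one transmitter and an arbitrary superposition order, using a recursive mutual covering lemma.
- **Hashing.** The closest general result is due to Muramatsu [4], building on [5]. It covers the same networks, and its single-letter region is Theorem 2 below with the trivial order. As in the output-statistics method of Yassaee, Aref and Gohari [6, 7], each auxiliary sequence is hashed twice. One estimate shows that the hash values are nearly uniform, and a Slepian–Wolf estimate gives decodability.
- **One-shot methods.** The shortest earlier arguments I know are those of Yassaee, Aref and Gohari [8]. They treat particular networks, such as the two-receiver broadcast channel. They draw a codebook from one distribution, tilt it towards another by likelihood ratios, and apply symmetry and Jensen's inequality. Liu and Li [10] treat general networks using the generalized Poisson matching lemma [9] and a further refinement lemma. Their conditions depend on encoding and decoding orders.

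### What is new

1. **A shorter coding argument (§3).** We keep or discard each message–sequence tuple by tossing coins. The probability of keeping the transmitted tuple offsets the encoders' normalizing constants, so the target distribution appears directly. Compared with hashing, this removes the uniformity theorem. Compared with [8], it removes the bin indices, the codebook distribution, the symmetry step and the change of measure, and it handles all graphs at once. No typical sets, variances, or covering, packing or matching lemmas are used.
2. **No theory of graphical models (§4).** One chain-rule inequality replaces it. The two structural assumptions of [1], the TB- and CSJB-restrictions, become unnecessary.
3. **The exact range of validity of the intended theorem (§5).**

Several ingredients are borrowed. Encoding by conditioned sampling comes from [4–6], and grouping messages by transmitter set is as in [4]. Bounding the success probability through a reciprocal product is the idea of [8], and our decoder estimate parallels [7, Theorem 2]. Randomness attached to message–codeword pairs appears in [9], and the language of partial orders in [3]. No result from these papers is used. I do not claim rates beyond those that earlier theorems give with suitable auxiliary variables.

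## 2. The statement

### Network

A memoryless channel with finite alphabets has inputs $X_t$ and outputs $Y_z$. Let $V$ be a finite set of independent uniform messages, after any rate splitting. Message $v$ is known to a nonempty set $T_v$ of transmitters and is decoded by a nonempty set $Z_v$ of receivers. Put $V_z=\{v:z\in Z_v\}$.

A nonnegative rate vector is *achievable* if it lies in the closure of the rates attainable with vanishing average error. We write $R(A)=\sum_{v\in A}R_v$, and similarly for other vectors.

A *group* $K$ is a maximal set of messages with the same transmitter set $T_K$. Put $K^+=\{v:T_v\supsetneq T_K\}$.

### Graph

The superposition edges form a strict partial order on $V$. Here $a\prec v$ means that $v$ is superimposed on $a$, which requires $T_a\supseteq T_v$ and $Z_a\supseteq Z_v$. Put $S(v)=\{a:a\prec v\}$. Then
$$S(v)\subseteq K\cup K^+\quad(v\in K),\qquad S(v)\subseteq V_z\quad(v\in V_z).$$
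A *lower set of $A$* is a set $F\subseteq A$ with $S(v)\cap A\subseteq F$ for all $v\in F$.

The binning edges, one-way or joint, are given an orientation as in [1]. Let $B(v)$ and $N(v)$ be the parents and the neighbours of $v$ along binning edges. Let $V^B$ be the set of *binned* nodes, those binned against some other node. We use only these facts:

- The two kinds of edges together form an acyclic graph, and no pair of nodes is joined by both kinds.
- If $a\in B(v)$, then $T_a\supseteq T_v$ and $v\in V^B$.
- Every binned node has a binning neighbour.

Fix finite random variables $Q$ and $(U_v)_{v\in V}$ with
$$P(u\mid q)=\prod_{v}P(u_v\mid u_{S(v)\cup B(v)},q).\tag{1}$$
Each input $X_t$ is a function of $Q$ and $(U_v:t\in T_v)$. **All entropies and mutual informations are conditional on $Q$**, which we omit. Put
$$i_v(A)=I(U_v;U_A\mid U_{S(v)}),\qquad A_v(F)=B(v)\cup\bigl(N(v)\cap F\cap V^B\bigr).$$

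### Inequalities

There are message rates $R_v\ge0$ and binning rates $R'_v\ge0$, with $R'_v=0$ outside $V^B$. For $J\subseteq V^B$, the covering condition is
$$R'(F)\ \ge\ \sum_{v\in J}i_v(B(v))-\sum_{v\in J\setminus F}i_v(A_v(F))\quad\text{for all lower sets $F$ of $J$}.\tag{C$_J$}$$
The packing condition is that, for every $z$ and every lower set $F$ of $V_z$, with $E=V_z\setminus F$,
$$R(E)+R'(E)\ \le\ I(U_E;Y_z\mid U_F)+\sum_{v\in E\cap V^B}i_v\bigl(A_v(F)\cap V_z\bigr).\tag{P}$$

The *intended claim* of [1] is that (P) and (C$_J$) with $J=V^B$ make $R$ achievable.

In the *printed statement*, the last sum in each condition runs over nodes of $F$ instead of its complement. The complements are what the error analysis in the appendix of [1] calls for. In both versions, we follow the proofs in [1] in taking receiver $z$'s complements inside $V_z$ and lower sets with respect to superposition.

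Call an edge of either kind *crossing* if it joins two binned nodes in different groups.

**Theorem 1.**

**(a)** For every graph, $R$ is achievable if (P) holds and (C$_J$) holds with $J=K\cap V^B$ for each group $K$.

**(b)** If the graph has no crossing edge, the intended claim holds.

**(c)** The printed statement holds for every graph.

**(d)** If the graph has a crossing edge, the intended claim fails for some channel and some distribution (1).

Thus (b) proves the intended claim on every graph for which it is true. This includes all broadcast channels, all networks in which each message has one transmitter, and all schemes in which only one group performs binning.

## 3. The coding argument

This section uses the order $\prec$ but not the binning edges.

**Theorem 2.** Suppose that
$$P(u\mid q)=\prod_K P(u_K\mid u_{K^+},q).\tag{2}$$
Then $R\ge0$ is achievable if there are real numbers $r_v$ such that
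$$r(F)\le H(U_F\mid U_{K^+})\tag{3}$$
for every group $K$ and lower set $F$ of $K$, and
$$r(E)\ge R(E)+H(U_E\mid U_F,Y_z)\tag{4}$$
for every $z$ and lower set $F$ of $V_z$, where $E=V_z\setminus F$.

If receiver $z$ needs only the messages in $D_z\subseteq V_z$, then (4) is needed only when $E$ meets $D_z$.

**Proof.** We prove the last, more general assertion.

**Normalization.** Append $c$ independent fair bits to each $U_v$, let the channel inputs ignore them, and add $c$ to each $r_v$. This preserves (2)–(4), so we may assume that all $r_v>0$.

Delete the zero-rate messages from each $D_z$, since they need no decoding. For small $\varepsilon>0$, decrease every $r_v$ by $\varepsilon$ and every positive $R_v$ by $(|V|+1)\varepsilon$. It suffices to achieve these rates. Now (3) is strict when $F\neq\emptyset$, and (4) is strict when $E$ meets $D_z$.

For blocklength $n$, put
$$M_v=\lfloor2^{nR_v}\rfloor,\qquad p_v=2^{-nr_v},\qquad M_A=\prod_{v\in A}M_v,\qquad p_A=\prod_{v\in A}p_v.$$
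Draw an i.i.d. time-sharing sequence $q$ and reveal it to everyone. From now on $u_v$ and $y_z$ are sequences of length $n$, and $P$ is the product law conditional on $q$. A *tuple* $\xi$ has entries $\xi_v=(w_v,u_v)$, where $w_v\in\{1,\dots,M_v\}$ is a message.

**The code.** For each node $v$ and each possible value of $(\xi_a)_{a\preceq v}$, toss an independent coin with heads probability $p_v$. A tuple *passes at $v$* if its coin at $v$ shows heads.

*Encoding.* Process the groups in order of decreasing $|T_K|$. Given the messages and $u_{K^+}$, draw $u_K$ from $P(\cdot\mid u_{K^+})$ conditioned on passing at every node of $K$. Each group has its own random seed, shared by its transmitters. A transmitter in $T_K$ knows all messages and seeds of $K\cup K^+$, so it can carry out this draw. Inputs are then computed symbol by symbol.

*Decoding.* Among the tuples $(w',u')$ on $V_z$ that pass at every node of $V_z$, receiver $z$ independently draws one with probability proportional to $P(u'\mid y_z)$. It outputs that tuple's messages.

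If a draw is impossible, a fixed default is used.

**Success probability.** Fix $\xi=(w,u)$ and $y$ with $P(u,y)>0$. Let $\mathcal G$ be the event that $\xi$ passes everywhere, so that $\Pr(\mathcal G)=p_V$. Define two kinds of functions of the coins:
$$\alpha_K=\frac1{p_K}\sum_{u'_K\text{ passing}}P(u'_K\mid u_{K^+}),\qquad 
\beta_z=\sum_{(w',u')\text{ passing and wrong}}\frac{P(u'\mid y_z)}{P(u_{V_z}\mid y_z)}.$$
The first sum is the encoder's normalizing constant, given $w$ and $u_{K^+}$. In the second, "wrong" means that $w'_{D_z}\ne w_{D_z}$.

Suppose that $w$ is sent and $\mathcal G$ holds. Given $u_{K^+}$, group $K$ draws $u_K$ with probability $P(u_K\mid u_{K^+})/(p_K\alpha_K)$. Given $y_z$, receiver $z$ is correct with probability at least $1/(1+\beta_z)$.

Multiply these factors and $P(y\mid u)$, use (2), and average over the coins. The factor $\Pr(\mathcal G)$ cancels $\prod_Kp_K$, leaving
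$$\Pr(u\text{ drawn},\ y\text{ received},\ \text{all correct}\mid w)\ \ge\ P(u,y)\;\mathbb E\!\left[\frac1{\prod_K\alpha_K\prod_z(1+\beta_z)}\,\middle|\,\mathcal G\right].\tag{5}$$

For positive numbers $x_j$, two uses of $x\le e^{x-1}$ give
$$\frac1{\prod_jx_j}\ \ge\ e^{-\sum_j(x_j-1)}\ \ge\ 1-\sum_j(x_j-1).\tag{6}$$
So we need only the conditional means of $\alpha_K$ and $\beta_z$.

**The means.** Conditioning on $\mathcal G$ fixes one coin per node and leaves all other coins untouched. Consider a tuple $\xi'$ that is a candidate in either sum. Let $F$ be the set of nodes of $K$, or of $V_z$, at which $\xi'$ uses the same coin as $\xi$.

The coin at $v$ is the same exactly when $\xi'_a=\xi_a$ for all $a\preceq v$. Hence $F$ is a lower set and $\xi'_F=\xi_F$. Given $\mathcal G$, the tuple $\xi'$ passes on $F$, and it passes at each remaining node $v$ independently with probability $p_v$.

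Sort the candidates by $F$. For the encoder, those with a given $F$ have total weight at most $P(u_F\mid u_{K^+})$, and each passes with probability $p_{K\setminus F}$. Therefore
$$\mathbb E[\alpha_K\mid\mathcal G]\ \le\ 1+\sum_{F\ne\emptyset}\frac{P(u_F\mid u_{K^+})}{p_F}.\tag{7}$$

For the decoder, put $E=V_z\setminus F$. The weights $P(u'\mid y_z)$ of the candidates with a given $F$ total at most $M_E\,P(u_F\mid y_z)$. Each passes with probability $p_E$, and it can be wrong only if $E$ meets $D_z$. Therefore
$$\mathbb E[\beta_z\mid\mathcal G]\ \le\sum_{F:\,E\cap D_z\ne\emptyset}\frac{M_E\,p_E}{P(u_E\mid u_F,y_z)}.\tag{8}$$

**Conclusion.** Let $\Delta(q,u,y)$ be the total of the sums over $F$ in (7) and (8), over all $K$ and $z$. By (6), the expectation in (5) is at least $1-\Delta$. It is also nonnegative. Summing (5) over $(u,y)$ and averaging over $(w,q)$ gives
$$\Pr(\text{error})\ \le\ \mathbb E\min\{1,\Delta(Q^n,U^n,Y^n)\},\tag{9}$$
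where $(Q^n,U^n,Y^n)$ is i.i.d. with the target law.

By the law of large numbers, $n^{-1}\log_2$ of each term of $\Delta$ converges in probability to
$$r(F)-H(U_F\mid U_{K^+})\qquad\text{or}\qquad R(E)-r(E)+H(U_E\mid U_F,Y_z).$$
These limits are negative, and the number of terms does not depend on $n$. So (9) tends to zero. Some fixed choice of $q$, the coins and the encoders' and decoders' seeds does at least as well as the average, and gives a deterministic code. ∎

## 4. Proof of Theorem 1(a)–(c)

**(a)** Put $h_v=H(U_v\mid U_{S(v)})$ and $r_v=h_v-R'_v$. We check (2)–(4).

All parents of a node of $K$ lie in $K\cup K^+$. Collecting the factors of (1) by group therefore gives (2), and also
$$H(U_K\mid U_{K^+})=h(K)-\sum_{v\in K\cap V^B}i_v(B(v)).\tag{10}$$

Let $E$ and $G$ be disjoint sets of nodes. For each $v\in E$, let $C_v$ be a set such that every node of $S(v)\cup C_v$ either lies in $G$ or is a parent of $v$ in $E$. Apply the chain rule along a topological order of $E$ and drop conditioning:
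$$H(U_E\mid U_G)\ \le\ \sum_{v\in E}H(U_v\mid U_{S(v)\cup C_v})\ =\ h(E)-\sum_{v\in E}i_v(C_v).\tag{11}$$
In both uses below, $C_v=\emptyset$ for unbinned $v$.

Let $F$ be a lower set of $K$, and put $J=K\cap V^B$. Use (11) with $E=K\setminus F$, $G=K^+\cup F$ and $C_v=A_v(F)$. Subtracting from (10) gives
$$H(U_F\mid U_{K^+})\ \ge\ h(F)-\sum_{v\in J}i_v(B(v))+\sum_{v\in J\setminus F}i_v(A_v(F))\ \ge\ h(F)-R'(F).$$
The last step is (C$_J$) for the lower set $F\cap J$ of $J$. This proves (3).

Let $F$ be a lower set of $V_z$. Use (11) with $E=V_z\setminus F$, $G=F$ and $C_v=A_v(F)\cap V_z$. Together with (P), it gives
$$H(U_E\mid U_F,Y_z)=H(U_E\mid U_F)-I(U_E;Y_z\mid U_F)\ \le\ h(E)-R'(E)-R(E).$$
This proves (4), so Theorem 2 applies.

**(b)** Let $F$ be a lower set of $J=K\cap V^B$. With no crossing edges, $F$ is also a lower set of $V^B$, and $A_v(F)=B(v)$ for every $v\in V^B\setminus J$. In the covering inequality for $V^B$ and $F$, the terms outside $J$ therefore cancel. What remains is the inequality of (C$_J$) for $F$. Now apply (a).

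**(c)** Taking $F=\emptyset$ in the printed covering condition forces $i_v(B(v))=0$ for all $v$. Hence
$$P(u\mid q)=\prod_vP(u_v\mid u_{S(v)},q).$$
Under this law, given $U_{S(v)}$ and $Q$, the variable $U_v$ is independent of the family $(U_a:a\not\succeq v)$. That family includes all binning neighbours of $v$, so every term $i_v(\cdot)$ in the printed statement vanishes. The printed packing condition then implies $R(E)\le I(U_E;Y_z\mid U_F)$. Apply (a) with the binning edges deleted and $R'=0$. ∎

Each inequality of (P) was used only for the matching inequality of (4). The last sentence of Theorem 2 therefore also gives the non-unique decoding extension [1, §VIII-D] of (a)–(c).

## 5. Proof of Theorem 1(d)

This section is not needed for achievability. The obstruction is that [1] chooses all bin indices jointly. Across a crossing edge, this makes a transmitter's input depend on a message that it does not know.

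Let $a\to b$ be a crossing edge, and pick $t\in T_a\setminus T_b$. If it is a binning edge, put $s=a$. Otherwise let $s$ be a binning neighbour of $b$, so that $s\ne a$.

Let $U_s=U_b$ be one fair bit. If $s\ne a$, let $U_a$ be an independent fair bit. All other auxiliary variables, including $Q$, are constant. This law satisfies (1). Set $R'_a=R_b=1$, and set all other rates to zero unless stated otherwise.

We use one observation.

> (∗) If a binned member of $\{s,b\}$ lies outside $F$, then some binned $v\in\{s,b\}\setminus F$ has the other member in $A_v(F)$, and so $i_v(A_v(F))=1$.

Indeed, the head of the edge between $s$ and $b$ is binned. Take $v$ to be the head if it lies outside $F$, and the tail otherwise.

*Covering holds for $J=V^B$.* The first sum equals 1, so the inequality holds when $a\in F$. If $a\notin F$, then either $s=a$, or $a\prec b$ and hence $b\notin F$. In both cases (∗) makes the right side at most 0.

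*Packing.* By (∗), the sum in (P) is at least 1 whenever $s,b\in V_z$ and $E$ contains a binned member of $\{s,b\}$. We choose a noiseless channel in each of three cases.

1. **$s=a$.** Every receiver sees only $U_a$, sent by $t$. The left side of (P) is $|E\cap\{a,b\}|$. If both nodes are in $E$, the mutual information and the sum each supply 1. If exactly one is in $E$, the sum supplies 1 when the other is in $F$, and the mutual information supplies 1 when the other is outside $V_z$. So (P) holds. But no output depends on message $b$.

2. **$s\ne a$, and some receiver decodes both $s$ and $b$.** Such receivers see only $U_a$, sent by $t$. The others also see $U_b$, sent by a member of $T_b$. The left side of (P) is again $|E\cap\{a,b\}|$. The mutual information supplies the unit for $a$. The unit for $b$ comes from the sum at receivers of the first kind, and from the mutual information at the others. So (P) holds. But receivers of the first kind learn nothing about message $b$.

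3. **$s\ne a$, and no receiver decodes both.** Set $R_s=1$ as well. Every receiver sees $U_a$, sent by $t$, and $U_s$, sent by some $t'\in T_s$. Choose $t'=t$ if $t\in T_s$. The left side of (P) and the mutual information both equal $|E\cap\{a,s,b\}|$, so (P) holds. If $t'=t$, no output depends on message $b$. Otherwise $t$ knows neither $s$ nor $b$. Both messages must then pass through the single bit of $t'$, and Fano's inequality gives $R_s+R_b\le1$.

In every case the rates satisfy the intended inequalities and are not achievable. ∎

**Example.** Take three messages $o,a,b$ with
$$T_o=T_a=\{1,2\},\quad T_b=\{1\},\quad Z_o=Z_b=\{1\},\quad Z_a=\{2\},$$
and one-way binning edges $o\to a$, $o\to b$ and $a\to b$. Both structural assumptions of [1] hold. In case 1 the inequalities allow $R_b=1$, although transmitter 1 is disconnected from the channel. The sum in (P) is not needed here, so the failure does not depend on how its misprint is corrected. The example also refutes the one-way binning theorem of [1, §VIII-B]. Theorem 1(a) repairs both statements by imposing the covering condition one group at a time.
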